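\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\nir}{nir}
\DeclareMathOperator{\dv}{div}

\title[Steklov counting function with the sharp Weyl constant]{Bounds with the sharp Weyl constant for the counting function of Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Steklov counting function of a compact manifold equals the leading term of Weyl's law, with its exact constant, up to a relative error $O(\sigma^{-1/5})$. The error depends only on the dimension and on lower bounds for the normal injectivity radius, the mean curvature of the boundary, and the Ricci curvature and volumes of balls near the boundary. This strengthens an upper bound of He and Wang and removes their hypothesis on the second fundamental form. We also compare Steklov eigenvalues with Laplace eigenvalues of the boundary, with an error of optimal order in dimensions at least four.
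\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge2$, be a smooth compact connected Riemannian manifold with smooth boundary and outward unit normal $\vec n$. A number $\sigma$ is a Steklov eigenvalue if the problem
\[
\Delta u=0\ \text{ in }M,\qquad \frac{\pd u}{\pd\vec n}=\sigma u\ \text{ on }\pd M
\]
has a nonzero solution. We list the eigenvalues with multiplicity as $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$, and refer to \cite{CGGS} for a survey. The counting function $N(\sigma)=\#\{k\ge0:\sigma_k<\sigma\}$ obeys Weyl's law
\begin{equation}\label{weyl}
N(\sigma)=W_n\Vol(\pd M)\sigma^{n-1}+o(\sigma^{n-1}),\qquad W_n=\frac{\omega_{n-1}}{(2\pi)^{n-1}},
\end{equation}
where $\omega_k$ is the volume of the unit ball in $\R^k$. This goes back to Sandgren \cite{San}, and is now known for Lipschitz domains \cite{KLP,Roz}.

An asymptotic formula gives no information at a prescribed value of $\sigma$. For the Dirichlet Laplacian on a Euclidean domain, P\'olya conjectured that the Weyl term is an upper bound at every energy. Li and Yau \cite{LY83} proved this up to a dimensional factor. Jiang and Lin \cite{JL} recently reduced the factor to $1+\varepsilon$ above an explicit threshold.

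He and Wang \cite{HW} proved a Steklov estimate of the first kind. Write $\rho$ for the distance to $\pd M$ and $i_0=\nir(\pd M)$ for the normal injectivity radius. Suppose that on $\{\rho<i_0\}$ one has $\Ric\ge-(n-1)K$, and that the mean curvatures and second fundamental forms of all the level sets of $\rho$ are bounded in norm by $C_H$ and $C_{\mathrm{II}}$. Their theorem is
\begin{equation}\label{hw}
N(\sigma)\le C(n)\,e^{(C(n)\sqrt K+C_H)i_0+4\exp(6(C_H+C_{\mathrm{II}})\min\{i_0,\sigma^{-1}\})}\,
\frac{\Vol(\pd M)}{v_0}\Big(\sigma+\frac1{i_0}\Big)^{n-1},
\end{equation}
where $v_0$ is the infimum of $r^{-n}\Vol B(x,r)$ over $\rho(x)<i_0$ and $r<\frac12\min\{i_0,\sigma^{-1}\}$.

In this paper we replace the leading coefficient in \eqref{hw} by $W_n$, prove the matching lower bound, and weaken the hypotheses. Let $H$ be the sum of the principal curvatures of $\pd M$, positive for a Euclidean ball. For $0<\delta\le\nir(\pd M)$ and $v>0$, consider the following conditions.
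\begin{enumerate}
\item[(A1)] $\Ric\ge-(n-1)\delta^{-2}$ on $\{\rho<\delta\}$.
\item[(A2)] $H\ge-(n-1)\delta^{-1}$ on $\pd M$.
\item[(A3)] $\Vol B(p,r)\ge vr^n$ whenever $0<r\le\rho(p)\le\delta/2$.
\end{enumerate}
In the setting of \eqref{hw}, (A1) and (A2) hold with $\delta^{-1}=\max\{i_0^{-1},\sqrt K,C_H/(n-1)\}$.

\begin{thm}[Main Theorem]\label{main}
Assume {\rm(A1)--(A3)}. Then for every $\sigma>0$,
\[
\Big|N(\sigma)-\frac{\omega_{n-1}}{(2\pi)^{n-1}}\Vol(\pd M)\,\sigma^{n-1}\Big|
\le \frac{C(n,v)}{(1+\delta\sigma)^{1/5}}\,\Vol(\pd M)\Big(\sigma+\frac1\delta\Big)^{n-1}.
\]
\end{thm}

No bound on a second fundamental form or a sectional curvature is assumed. Neither (A2) nor (A3) can be omitted, because $N(\sigma)\ge1$ while $\Vol(\pd M)$ could then tend to zero. For (A2), take the unit sphere with a small ball removed. For (A3), take the product of $[0,2]$ with a small flat torus. We do not claim that the exponent $1/5$ is optimal. The multiplicities on a Euclidean ball show that it cannot exceed $1$.

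The theorem gives P\'olya's inequality up to a factor $1+\varepsilon$. It also locates each eigenvalue and bounds its multiplicity.

\begin{cor}\label{cor}
Assume {\rm(A1)--(A3)}. There is $C=C(n,v)$ such that the following hold.
\begin{enumerate}
\item If $0<\varepsilon<1$ and $\sigma\ge C\varepsilon^{-5}\delta^{-1}$, then $N(\sigma)\le(1+\varepsilon)W_n\Vol(\pd M)\sigma^{n-1}$.
\item With $s_k=\big(k/(W_n\Vol(\pd M))\big)^{1/(n-1)}$, we have $|\sigma_k-s_k|\le C\delta^{-1}(1+\delta s_k)^{4/5}$ for all $k$.
\item The multiplicity of $\sigma_k$ is at most $C\delta^{1-n}\Vol(\pd M)(1+\delta\sigma_k)^{n-6/5}$.
\end{enumerate}
\end{cor}

Earlier estimates compatible with \eqref{weyl} pass through the Laplace eigenvalues $0=\mu_0^2\le\mu_1^2\le\cdots$ of $\pd M$, where $\mu_k\ge0$. Provenzano and Stubbe \cite{PS} proved $|\sigma_k-\mu_k|\le C$ for Euclidean domains and deduced asymptotically sharp bounds for Riesz means. Xiong \cite{Xi} and Colbois, Girouard and Hassannezhad \cite{CGH} extended the comparison to manifolds with two-sided bounds on the sectional and principal curvatures; see also \cite{GKLP}. Under our hypotheses the comparison takes a different form.

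\begin{thm}\label{comp}
Assume {\rm(A1)} and {\rm(A2)}. Then for all $k\ge0$,
\[
|\sigma_k-\mu_k|\le C(n)\big(\delta^{-1}+\sqrt{\mu_k/\delta}\,\big).
\]
For each $n\ge4$ the order $\sqrt{\mu_k}$ is optimal, both in the upper and in the lower bound for $\sigma_k$.
\end{thm}

Theorem 4 in the arXiv version of \cite{CGH} asserts the one-sided bound $\sigma_k\le\mu_k+C$ under (A1) and (A2) alone. The example in Section \ref{sec:example} shows that this assertion needs a further hypothesis when $n\ge4$. The two-sided theorem quoted above is not affected.

Theorem \ref{comp} reduces Theorem \ref{main} to a uniform Weyl law for $\pd M$, and this is the main difficulty. The Gauss equation does not turn our assumptions into an intrinsic curvature bound for $\pd M$. Moreover, we know of no earlier uniform power-saving remainder even for closed noncollapsed manifolds with a Ricci lower bound. The Weyl laws of \cite{AHT,ZZ} have no rate, and the logarithmic remainder in \cite{CPR} uses bounds on the sectional curvature and the injectivity radius.

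Our proof works on a level set of $\rho$ slightly inside $M$. Near that level set, distance functions from randomly chosen points give almost Euclidean coordinates on most small balls. Plane waves in these coordinates show that every interval contains almost as many $\mu_k$ as Weyl's law predicts. An upper bound for the heat trace then leaves no room for many more.

Several ingredients have well-known sources. The integrated Riccati inequality is used in \cite{DW,CN}. The coordinates are a variant of the splitting maps of Cheeger and Colding \cite{CC}. Proposition \ref{inj} is a quantitative form of Colding's volume convergence \cite{Col}; for complete spaces, Bru\`e, Mondino and Semola \cite{BMS} have a stronger bound on the mean volume deficit. Testing with plane waves follows \cite{LY83,Kr}.

Finally, if one gives up the sharp constant, the dependence on $v$ is explicit, and for $n\ge3$ no extrinsic curvature is needed.

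\begin{thm}\label{rough}
Assume {\rm(A1)} and {\rm(A3)}, and let $\sigma>0$.
\begin{enumerate}
\item If {\rm(A2)} holds, then $N(\sigma)\le C(n)v^{-1}\Vol(\pd M)(\sigma+\delta^{-1})^{n-1}$. Here {\rm(A3)} is needed only for $r<\frac12\min\{\delta,\sigma^{-1}\}$.
\item If $n\ge3$, then without {\rm(A2)},
\[
N(\sigma)\le C(n)v^{-1}\big(\Vol(\pd M)\,\sigma^{n-1}+\delta^{-n}\Vol\{\rho<\delta\}\big).
\]
\end{enumerate}
\end{thm}

With the choice of $\delta$ above, part (1) gives \eqref{hw} with the double exponential, and hence $C_{\mathrm{II}}$, deleted.

Section \ref{sec:collar} collects the comparison geometry, and Section \ref{sec:coord} constructs the coordinates. In Section \ref{sec:laplace} we count the eigenvalues of $\pd M$. Theorems \ref{main} and \ref{comp} are proved in Section \ref{sec:steklov}, and Theorem \ref{rough} in Section \ref{sec:rough}.

\section{Comparison geometry near the boundary}\label{sec:collar}

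All our statements are scale invariant, so we take $\delta=1$. Put $m=n-1$, $\Sigma=\pd M$, $A=\Vol(\Sigma)$, $\Sigma_s=\{\rho=s\}$ and $d_p=d(p,\cdot)$. For a ball $B$, we write $\lambda B$ for the concentric ball with $\lambda$ times the radius, and $f_B=\fint_Bf$ for the mean value of $f$. The normal exponential map identifies $\{\rho<1\}$ with $\Sigma\times[0,1)$. There $g=ds^2+g_s$ and $dV=J\,ds\,dA$, where $dA$ is the measure of $g_0$.

\begin{lem}\label{riccati}
Let $0\le s\le\frac12$. Under {\rm(A1)} we have $J\ge e^{-3ms}$. If {\rm(A2)} also holds, then $J\le e^{ms}$, and along each normal geodesic
\[
\int_0^{1/2}|\n^2\rho|^2\,ds\le5m,\qquad e^{-C(n)\sqrt s}g_0\le g_s\le e^{C(n)\sqrt s}g_0 .
\]
\end{lem}

\begin{proof}
The function $h=\Delta\rho=\pd_s\log J$ satisfies $h(0)=-H$ and
\begin{equation}\label{ric}
h'+|\n^2\rho|^2=-\Ric(\pd_s,\pd_s)\le m .
\end{equation}
Hence $y=h/m$ satisfies $y'\le1-y^2$. Since $y$ stays finite on $[0,1)$, we have $y(s)\ge-\coth(1-s)\ge-3$ for $s\le\frac12$. Under (A2), $y(0)\le1$, and so $y\le1$. This proves the bounds on $J$. Integrating \eqref{ric} gives $\int_0^{1/2}|\n^2\rho|^2\le m/2+m+3m$. Finally $\pd_sg_s=2\n^2\rho$, and $\int_0^s|\n^2\rho|\le\sqrt{5ms}$ by the Cauchy--Schwarz inequality.
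\end{proof}

We shall use the following standard local consequences of (A1). Let $\rho(p)\le\frac12$ and $B=B(p,r)$.

\begin{enumerate}
\item[(F1)] (Laplacian and volume comparison.) If $r\le\rho(p)$, then $\Delta d_p\le m\coth d_p$ weakly on $B$, and the volume density in polar coordinates at $p$ is at most $\sinh^md_p$. Let $V_{-1}(r)$ be the volume of an $r$-ball in hyperbolic space $\mathbb H^n$. The deficit
\[
\theta(p,r)=1-\Vol B(p,r)/V_{-1}(r)
\]
is nonnegative and nondecreasing in $r$. In particular, the usual doubling and bounded overlap properties hold for such balls.
\item[(F2)] (Segment inequality \cite[Theorem 2.11]{CC}.) If $r\le\rho(p)/4$, $f\ge0$ is Borel, and $\gamma_{xy}$ denotes a minimizing geodesic from $x$ to $y$, then
\[
\int_{B\times B}\Big(\int_{\gamma_{xy}}f\Big)dx\,dy\le C(n)\,r\Vol(B)\int_{2B}f .
\]
This implies the Poincar\'e inequality $\int_B|f-f_B|^2\le C(n)r^2\int_{2B}|\n f|^2$ for $f\in H^1(2B)$.
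\item[(F3)] (Harnack inequality \cite{LY86}.) If $r\le\rho(p)/4$ and $w\ge0$ solves the heat equation on $2B\times(0,\infty)$, then $w(p,r^2)\le C(n)w(y,2r^2)$ for all $y\in B$.
\item[(F4)] (Heat kernel comparison \cite{CY}.) Let $r\le\rho(p)/4$. Let $\bar P_\tau$ be the Dirichlet heat kernel of an $r$-ball in $\mathbb H^n$ with pole at the center, viewed as a function of the radius and extended by zero. Then $\bar P_\tau$ is nonincreasing, and the Dirichlet heat kernel of $M$ satisfies $P_\tau(p,\cdot)\ge\bar P_\tau(d_p)$.
\end{enumerate}

\section{Almost Euclidean coordinates on small balls}\label{sec:coord}

In Sections \ref{sec:coord} and \ref{sec:laplace} we assume (A1)--(A3). Positive constants $c,C$, and the constants in $O(\cdot)$, depend only on $n$ and $v$. Let $0<\ep\le\ep_0$, where $\ep_0=\ep_0(n,v)$ is small, and set
\[
t=\ep^2,\qquad R=\ep^4,\qquad \ell=t/100,\qquad\Omega=\{t<\rho<2t\}.
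\]
Since $\Vol\{\rho<3t\}\le CtA$, an $r$-separated subset of $\Omega$ with $r\le t$ has at most $CtAr^{-n}$ points.

We first show that the gradient of a distance function is, on average, almost parallel at scale $R$.

\begin{lem}\label{field}
Let $Q=B(q,\ell)$ with $q\in\Omega$. For each $y\in Q$ there is a Lipschitz vector field $V_y$ on $Q$ with $|V_y|\le1$ such that $\mathcal E_y=|V_y-\n d_y|^2+R^2|\n V_y|^2$ satisfies
\[
\int_Q\mathcal E_y\le C\ep^2t^n .
\]
The function $(x,y)\mapsto\mathcal E_y(x)$ is measurable.
\end{lem}

\begin{proof}
By (F1), $m\coth d_y-\Delta d_y$ is a nonnegative measure on $4Q$, and $\int_{4Q}\coth d_y\le Ct^{n-1}$. Test this measure with a cutoff that equals $1$ on $3Q$ and has gradient at most $C/t$. It follows that the total variation of $\Delta d_y$ on $3Q$ is at most $Ct^{n-1}$.

Fix a smooth domain $U$ with $2Q\subset U\subset3Q$, and solve
\[
w-R^2\Delta w=d_y\ \text{ in }U,\qquad w=d_y\ \text{ on }\pd U .
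\]
Then $w\in C^2(U)\cap H^3_{\rm loc}(U)$ and $f=w-d_y\in H^1_0(U)\cap C(\bar U)$. For $x\in U$, the function $b=(d_x^2+R^2)^{1/2}$ satisfies $\Delta b\le C_1/R$ weakly on $U$, by (F1). Hence $d_y(x)\pm(b+C_1R)$ are a supersolution and a subsolution of this problem. Evaluating them at $x$ gives $|f|\le CR$.

Now test the equation $\Delta w=R^{-2}f$ with $f$:
\[
\int_U|\n f|^2+R^2(\Delta w)^2=-\int_U\langle\n f,\n d_y\rangle=\int_Uf\,d(\Delta d_y)\le CRt^{n-1}=C\ep^2t^n .
\]
Bochner's formula, integrated against the square of a Lipschitz cutoff between $Q$ and $2Q$, gives
\[
R^2\int_Q|\n^2w|^2\le CR^2\int_U(\Delta w)^2+CR^2t^{-2}\int_U|\n w|^2\le C\ep^2t^n .
\]
Put $V_y=\n w/\max\{1,|\n w|\}$. Projection onto the unit ball is $1$-Lipschitz, so $|V_y-\n d_y|\le|\n f|$ and $|\n V_y|\le|\n^2w|$. Measurability follows because $y\mapsto w$ is continuous into $C^2(\bar Q)$, by the maximum principle and Schauder estimates.
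\end{proof}

Let $\{p_a\}$ be a maximal $R$-separated subset of $\Omega$, and put $B_a=B(p_a,R)$. These balls cover $\Omega$, and the balls $40B_a$ have bounded overlap.

\begin{prop}\label{coord}
There are numbers $\ep_a\ge\ep$ with
\begin{equation}\label{sum}
\sum_a\ep_a^2R^n\le C\ep^2tA,\qquad\sum_a\ep_aR^n\le C\ep\,tA,
\end{equation}
and with the following property. On each $20B_a$ there are a $C$-Lipschitz map $u=(u_0,\dots,u_m)$ into $\R^n$ and Lipschitz vector fields $X_0,\dots,X_m$, with $u_0=\rho$, $X_0=\n\rho$ and $|X_i|\le C$, such that
\[
E_a=\sum_i\big(|X_i-\n u_i|+R|\n X_i|\big)+\sum_{i,j}\big|\langle\n u_i,\n u_j\rangle-\delta_{ij}\big|
\]
satisfies $\int_{20B_a}E_a^2\le C\ep_a^2R^n$.
\end{prop}

We set $E_a=\infty$ on the null set where $u$ or some $X_i$ is not differentiable.

\begin{proof}
Take the balls of radius $\ell$ centered at a maximal $\ell/2$-separated subset of $\Omega$. There are at most $CAt^{1-n}$ of them, and each $40B_a$ lies in one of them, say $Q_a$. Using Lemma \ref{field} on $Q_a$, define
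\[
\ep_a^2=\ep^2+R^{-n}\int_{40B_a}\Big(R^2|\n^2\rho|^2+\fint_{Q_a}\mathcal E_y\,dy\Big).
\]
Bounded overlap and Lemmas \ref{riccati} and \ref{field} give
\[
\sum_a\ep_a^2R^n\le C\ep^2tA+CR^2A+CAt^{1-n}\cdot\ep^2t^n\le C\ep^2tA .
\]
The second inequality in \eqref{sum} follows from $\ep_a\le\ep_a^2/\ep$.

Fix $a$, and choose $y_1,\dots,y_m$ independently and uniformly in $Q_a$. Let $G$ be the Gram matrix of $\n\rho,\n d_{y_1},\dots,\n d_{y_m}$, so that $0\le\det G\le1$. Let $x\in B_a$. For almost every $y$, the vector $-\n d_y(x)$ is the direction of $y$ in polar coordinates at $x$. Given a hyperplane in $T_xM$, (F1) shows that the points $y\in Q_a$ for which this vector is within $\eta$ of the hyperplane have volume at most $C\eta\ell^n$. By (A3), this is at most $\frac12\Vol Q_a$ for some $\eta=\eta(n,v)>0$. Choosing the $y_j$ one at a time, we find that $\det G(x)\ge\eta^{2m}$ with probability at least $2^{-m}$.

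Thus $\fint_{B_a}\det G$ has expectation at least $2c_1:=2^{-m}\eta^{2m}$, and so it is at least $c_1$ with probability at least $c_1$. By Markov's inequality we can fix $y_1,\dots,y_m$ such that
\[
\fint_{B_a}\det G\ge c_1,\qquad\sum_j\int_{40B_a}\mathcal E_{y_j}\le C\ep_a^2R^n .
\]
Apply the Poincar\'e inequality to the Gram matrix of $\n\rho,V_{y_1},\dots,V_{y_m}$, which differs from $G$ by $O(\sum_j\mathcal E_{y_j}^{1/2})$. With $\bar G=\fint_{20B_a}G$, we obtain
\[
\int_{20B_a}|G-\bar G|^2\le C\ep_a^2R^n .
\]
Hence there is $c_2>0$ such that $\det\bar G\ge c_1/2$ whenever $\ep_a\le c_2$.

Suppose that $\ep_a\le c_2$. The matrix $\bar G$ is positive definite, its entries are bounded by $1$, and $\bar G_{00}=1$. So there is a lower triangular matrix $T$ with $T\bar GT^{\top}=I$, $T_{00}=1$ and $|T|\le C$. We take
\[
u=T(\rho,d_{y_1},\dots,d_{y_m})^\top,\qquad X=T(\n\rho,V_{y_1},\dots,V_{y_m})^\top .
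\]
If $\ep_a>c_2$, the conclusion holds with $u_i=0$ and $X_i=0$ for $i\ge1$.
\end{proof}

Next we show that these maps are injective outside a small set, and that most $R$-balls have almost Euclidean volume.

\begin{prop}\label{inj}
For each $a$ there is a Borel set $K_a\subset2B_a$ on which $u$ is injective, and
\[
\Vol(2B_a\setminus K_a)\le C\ep_aR^n,\qquad\int_{B_a}\theta(x,R)\,dx\le C\ep_aR^n .
\]
\end{prop}

\begin{proof}
In this proof we measure lengths in units of $R$, in both $M$ and $\mathbb H^n$. The comparison volume of a ball of radius $r\le10$ is then $(1+O(\ep))\omega_nr^n$. Write $E=E_a$, so that $\int_{20B_a}E\le C\ep_a$.

\emph{Step 1: $u$ almost preserves distances.} Put $D(x,y)=\big||u(x)-u(y)|-d(x,y)\big|$. Let $\gamma:[0,l]\to M$ be a unit speed minimizing geodesic between $x,y\in10B_a$, and let $\alpha=(\langle X_i,\gamma'\rangle)_{i=0}^m$. Since $du$ maps between spaces of the same dimension, its singular values are $1+O(E)$. Hence, almost everywhere on $[0,l]$,
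\[
|(u\circ\gamma)'-\alpha|+|\alpha'|+\big||\alpha|-1\big|\le CE\circ\gamma .
\]
The first two terms give $|u(y)-u(x)-l\alpha(s)|\le C\int_\gamma E$ for every $s$. Using the third term and averaging in $s$, we get $D(x,y)\le C\int_\gamma E$. By (F2), the function
\[
\eta(x)=\ep_a+\int_{10B_a}D(x,y)\,dy
\]
satisfies $\int_{B_a}\eta\le C\ep_a$.

\emph{Step 2: $u$ is almost onto.} Fix $x\in B_a$, write $\eta=\eta(x)$, and translate $\R^n$ so that $u(x)=0$. Let $\mathbb B=\{|z|<5\}\subset\R^n$, and let $\nu(z)$ be the number of preimages of $z$ in $B(x,7)$. We claim that
\begin{equation}\label{onto}
|\{z\in\mathbb B:\nu(z)=0\}|\le C\eta .
\end{equation}
We may assume that $\eta$ is small. Let $G'$ be the Gram matrix of the $X_i$, and put
\[
\chi=\min\{1,(7-d_x)_+\},\qquad\beta=(1-2|G'-I|)_+,\qquad\zeta=\chi\beta .
\]
The function $\zeta$ has compact support in the open set $\{|G'-I|<1\}$, which we orient by the frame $X_0,\dots,X_m$. On that set write $du_0\wedge\dots\wedge du_m=j\,dV$, and put $j=0$ elsewhere. Then $|\n\beta|+|1-\beta j|\le CE$ almost everywhere.

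Define $\phi(z)=\sum_{u(y)=z}\zeta(y)\operatorname{sgn}j(y)$. For $\psi\in C_c^\infty(\mathbb B)$, the area formula and Stokes' theorem give
\[
\Big|\int\phi\,\pd_i\psi\,dz\Big|=\Big|\int\zeta\,d(\psi\circ u)\wedge\bigwedge_{k\ne i}du_k\Big|
=\Big|\int(\psi\circ u)\,d\zeta\wedge\bigwedge_{k\ne i}du_k\Big|\le C\|\psi\|_\infty\int_{\{|u|<5\}}|\n\zeta| .
\]
The integration by parts is valid for Lipschitz $u$ by smooth approximation. Where $|u|<5$ and $\n\chi\ne0$ we have $D(x,\cdot)\ge1$, so the last integral is at most $C\eta$. Thus $\phi$ has total variation at most $C\eta$ in $\mathbb B$, and the Euclidean Poincar\'e inequality gives $\int_{\mathbb B}|\phi-\phi_{\mathbb B}|\le C\eta$.

On the other hand, $D(x,\cdot)\ge1$ on $B(x,4)\cap\{|u|\ge5\}$. Hence
\[
\int_{\mathbb B}\phi=\int_{\{|u|<5\}}\chi\beta j\ge\Vol B(x,4)-C\eta\ge v .
\]
Since $\phi=0$ wherever $\nu=0$, \eqref{onto} follows.

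\emph{Step 3: volume comparison limits the multiplicity.} Let $F(r)=(5-r)_+$. The unsigned Jacobian of $u$ is $1+O(E)$, so the area formula gives
\begin{align*}
\int F(|z|)\nu(z)\,dz&=\int_{B(x,7)}F(d_x)+O(\eta)=\int_0^5\Vol B(x,r)\,dr+O(\eta)\\
&=\int F(|z|)\,dz-\int_0^5\theta(x,r)\,\omega_nr^n\,dr+O(\eta).
\end{align*}
Together with \eqref{onto}, this yields
\begin{equation}\label{mult}
\int F(|z|)(\nu(z)-1)_+\,dz+\int_0^5\theta(x,r)\,\omega_nr^n\,dr\le C\eta .
\end{equation}
As $\theta$ is nonnegative and nondecreasing in $r$, we get $\theta(x,1)\le C\eta(x)$. Integrating in $x$ proves the bound on the deficit.

Finally choose $x\in B_a$ with $\eta(x)\le C\ep_a$, and let
\[
K_a=\{y\in2B_a:|u(y)|\le4,\ \nu(u(y))=1\}.
\]
This set is Borel because $\{\nu\ge2\}$ is $\sigma$-compact, and $u$ is injective on it. Since $2B_a\subset B(x,3)$, the points of $2B_a$ with $|u|>4$ satisfy $D(x,\cdot)\ge1$, and so have volume at most $\eta$. By the area formula and \eqref{mult}, the rest of $2B_a\setminus K_a$ has volume at most
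\[
C\eta+\int_{\{|z|\le4,\ \nu\ge2\}}\nu\,dz\le C\eta .\qedhere
\]
\end{proof}

\section{The counting function of the boundary Laplacian}\label{sec:laplace}

Let $N_\Sigma(\mu)=\#\{k:\mu_k<\mu\}$. The goal of this section is the following uniform Weyl law.

\begin{thm}\label{bdry}
Assume {\rm(A1)--(A3)} with $\delta=1$. Then for all $\mu>0$,
\[
|N_\Sigma(\mu)-W_nA\mu^m|\le CA(1+\mu)^{m-1/5}.
\]
\end{thm}

Since $N_\Sigma$ is monotone, it suffices to treat $\mu\ge\ep_0^{-5}$. We use Section \ref{sec:coord} with $\ep=\mu^{-1/5}$. This choice balances the three sources of error:
\[
\sqrt t=\sqrt{R/t}=(\mu R)^{-1}=\ep .
\]
The proof rests on two lemmas.

\begin{lem}[Key lemma]\label{interval}
For every $\Lambda\ge\mu$ and every interval $I\subset[0,\Lambda]$,
\[
\#\{k:\mu_k\in I\}\ge(2\pi)^{-m}A\,\big|\{\xi\in\R^m:|\xi|\in I\}\big|-C\ep A\Lambda^m .
\]
\end{lem}

\begin{proof}
By Propositions \ref{coord} and \ref{inj} and the coarea formula, there is $s\in(t,2t)$ such that $Y=\Sigma_s$ and $Y_a=Y\cap2B_a$ satisfy
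\begin{equation}\label{slice}
\sum_a\int_{Y_a}(E_a+\ep)^2\le C\ep^2A,\qquad\sum_a\Vol(Y_a\setminus K_a)\le C\ep A .
\end{equation}
Let $L=\sqrt{-\Delta_Y}$. By Lemma \ref{riccati}, $\Vol Y=(1+O(\ep))A$, and the eigenvalues of $L$ satisfy $\mu_k'=e^{O(\ep)}\mu_k$. Shortening $I$ by $C\ep\Lambda$ at each end, we see that it suffices to prove the lemma for the $\mu_k'$. Norms below are those of $L^2(Y)$.

Normalize the functions $(2-d_{p_a}/R)_+$ to obtain Lipschitz functions $\chi_a$ on $Y$, vanishing outside $Y_a$, with $\sum\chi_a^2=1$ and $|\n\chi_a|\le C/R\le C\ep\Lambda$. On $Y_a$ let $\hat u=(u_1,\dots,u_m)$. Since $u_0$ is constant on $Y$, the map $\hat u$ is injective on $Y_a\cap K_a$. The tangential gradients of its components have Gram matrix
\[
\langle\n u_i,\n u_j\rangle-\langle\n u_i,\n u_0\rangle\langle\n u_j,\n u_0\rangle=\delta_{ij}+O(E_a).
\]
So its unsigned Jacobian, which is bounded, satisfies $j_a=1+O(E_a)$. For $\xi\in\R^m$ put
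\[
f_{a,\xi}=\chi_ae^{\ii\xi\cdot\hat u},\qquad\tilde f_{a,\xi}=\mathbf 1_{K_a}\,j_a^{1/2}f_{a,\xi}.
\]
By the area formula and Plancherel's theorem, every $\varphi\in L^2(Y)$ satisfies
\begin{equation}\label{bessel}
(2\pi)^{-m}\sum_a\int_{\R^m}|\langle\varphi,\tilde f_{a,\xi}\rangle|^2d\xi=\sum_a\int_{Y_a\cap K_a\cap\{j_a>0\}}\chi_a^2|\varphi|^2\le\|\varphi\|^2 .
\end{equation}
From \eqref{slice} we also get, for every $\xi$,
\begin{equation}\label{close}
\sum_a\|\tilde f_{a,\xi}\|^2\ge(1-C\ep)A,\qquad\sum_a\|\tilde f_{a,\xi}-f_{a,\xi}\|^2\le C\ep A .
\end{equation}

We next show that $f=f_{a,\xi}$ is an approximate eigenfunction when $0<|\xi|\le\Lambda$. The tangent vector field $Z=\sum_{i\ge1}\xi_i(X_i-\langle X_i,X_0\rangle X_0)$ satisfies
\[
|Z|\le C|\xi|,\qquad|Z|^2=|\xi|^2(1+O(E_a)),\qquad|\dv_YZ|\le C|\xi|E_a/R\le C|\xi|\Lambda E_a .
\]
Therefore
\[
\n^Yf=\ii fZ+O\big(\Lambda(E_a+\ep)\big),\qquad\dv_Y(\ii fZ)=-|\xi|^2f+O\big(|\xi|\Lambda(E_a+\ep)\big),
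\]
where both errors vanish almost everywhere outside $Y_a$. Put $\eta_a^2=\int_{Y_a}(E_a+\ep)^2$. For $\psi\in H^1(Y)$, integration by parts gives
\[
\Big|\int_Y\langle\n^Yf,\n^Y\bar\psi\rangle-|\xi|^2f\bar\psi\Big|\le C\Lambda\eta_a\big(\|\n^Y\psi\|^2+|\xi|^2\|\psi\|^2\big)^{1/2}.
\]
In an orthonormal eigenbasis $\{\varphi_k\}$ of $L$, this says that
\[
\sum_k\frac{(\mu_k'^2-|\xi|^2)^2}{\mu_k'^2+|\xi|^2}\,|\langle f,\varphi_k\rangle|^2\le C\Lambda^2\eta_a^2 .
\]
The fraction is at least $(\mu_k'-|\xi|)^2$. Summing in $a$ and using \eqref{slice}, we obtain
\begin{equation}\label{quasi}
\sum_a\|(L-|\xi|)f_{a,\xi}\|^2\le C\ep^2\Lambda^2A .
\end{equation}

Let $\Pi$ be the spectral projection of $L$ for $I$. Suppose that $|\xi|\in I$ lies at distance $r>0$ from the nearer endpoint of $I$. By \eqref{close}, \eqref{quasi} and $\sum_a\|f_{a,\xi}\|^2=\Vol Y$,
\[
\sum_a\|(1-\Pi)\tilde f_{a,\xi}\|^2\le C\ep A+CA\min\{1,\ep^2\Lambda^2r^{-2}\}.
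\]
The integral of the right side over $\{|\xi|\in I\}$ is at most $C\ep A\Lambda^m$. Summing \eqref{bessel} over an orthonormal basis of the range of $\Pi$ gives
\[
\operatorname{rank}\Pi\ge(2\pi)^{-m}\int_{\{|\xi|\in I\}}\sum_a\Big(\|\tilde f_{a,\xi}\|^2-\|(1-\Pi)\tilde f_{a,\xi}\|^2\Big)d\xi .
\]
The lemma now follows from the first inequality in \eqref{close}.
\end{proof}

\begin{lem}\label{heat}
We have $\sum_ke^{-\mu_k^2/\mu^2}\le(1+C\ep)(4\pi)^{-m/2}A\mu^m$.
\end{lem}

\begin{proof}
Let $x\in\Omega$ and $0<\tau\le\mu^{-2}=\ep^2R^2$. Let $\bar P_\tau$ be the kernel in (F4) for the radius $R$. The Cheeger--Yau comparison also applies with $\R^n$ in place of $M$, so
\[
\int_{\mathbb H^n}\bar P_\tau^2=\bar P_{2\tau}(0)\le(8\pi\tau)^{-n/2}.
\]
On the hyperbolic ball, $1-(r^2+C\tau)/R^2$ is a subsolution of the heat equation that is at most $1$ initially and nonpositive on the boundary. Hence $\int_{\mathbb H^n}\bar P_\tau\ge1-C\ep^2$.

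Write $P=P_\tau(x,\cdot)$ and $\bar P=\bar P_\tau(d_x)$, so that $P\ge\bar P$. The superlevel sets of $\bar P$ are balls about $x$ of radius at most $R$. Thus (F1) and $\int_MP\le1$ give
\[
\int_M\bar P^2\le(8\pi\tau)^{-n/2},\qquad\int_M(P-\bar P)\le\theta(x,R)+C\ep^2 .
\]
By (F3) and (A3), $P(y)\le C\fint_{B(x,\sqrt\tau)}P_{2\tau}(\cdot,y)\le C\tau^{-n/2}$ for all $y$. It follows that
\[
P_{2\tau}(x,x)=\int_M\bar P^2+\int_M(P+\bar P)(P-\bar P)\le(8\pi\tau)^{-n/2}\big(1+C\ep^2+C\theta(x,R)\big).
\]

We have $\Vol\Omega\le(1+C\ep)tA$, and $\int_\Omega\theta(x,R)\,dx\le C\ep\,tA$ by Proposition \ref{inj} and \eqref{sum}. By domain monotonicity of heat kernels, the Dirichlet heat trace of $\Omega$ at time $2\tau$ is therefore at most $(1+C\ep)(8\pi\tau)^{-n/2}tA$.

By Lemma \ref{riccati} and the min-max principle, the Dirichlet eigenvalues of $\Omega$ are at most $e^{C_1\ep}$ times those of the Riemannian product $\Sigma\times(t,2t)$. The latter are $\mu_k^2+\pi^2j^2/t^2$ with $k\ge0$ and $j\ge1$. Taking $2\tau=e^{-C_1\ep}\mu^{-2}$, we get
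\[
\sum_ke^{-\mu_k^2/\mu^2}\ \sum_{j\ge1}e^{-\pi^2j^2/(t\mu)^2}\le(1+C\ep)(4\pi)^{-n/2}\mu^n\,tA .
\]
The second sum is at least $t\mu/\sqrt{4\pi}-1$. Since $t\mu=\ep^{-3}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
Lemma \ref{interval} with $I=[0,\mu)$ gives $N_\Sigma(\mu)\ge(W_n-C\ep)A\mu^m$. For the upper bound, let
\[
\Phi(x)=e^{1-x^2/\mu^2}-\mathbf 1_{[0,\mu)}(x),\qquad x\ge0 .
\]
Then $0\le\Phi<2$. For $y>0$, the set $\{\Phi>y\}$ is a union of at most two disjoint intervals in $[0,\Lambda_y]$, where $\Lambda_y=\mu(1+\log_+(1/y))^{1/2}$. Apply Lemma \ref{interval} to these intervals and integrate over $0<y<2$. Since $\int_0^2\Lambda_y^m\,dy\le C\mu^m$, we obtain
\begin{align*}
e\sum_ke^{-\mu_k^2/\mu^2}-N_\Sigma(\mu)=\sum_k\Phi(\mu_k)&\ge(2\pi)^{-m}A\int_{\R^m}\Phi(|\xi|)\,d\xi-C\ep A\mu^m\\
&=\big(e(4\pi)^{-m/2}-W_n-C\ep\big)A\mu^m .
\end{align*}
Lemma \ref{heat} now gives $N_\Sigma(\mu)\le(W_n+C\ep)A\mu^m$.
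\end{proof}

\section{The Steklov counting function on manifolds with boundary}\label{sec:steklov}

\subsection{Comparison with the boundary: proof of the estimate in Theorem \ref{comp}}

\begin{proof}
Here constants depend only on $n$. By Lemma \ref{riccati}, there is a weight $w(s)=1+C\sqrt s$ such that on $\{\rho\le\frac12\}$
\[
w^{-1}\big(u_s^2+|\n^\Sigma u|_{g_0}^2\big)\,ds\,dA\le|\n u|^2dV\le w\big(u_s^2+|\n^\Sigma u|_{g_0}^2\big)\,ds\,dA .
\]
Fix $k$ and let $b(s)=(1-2s)_+e^{-\mu_ks}$. Since $|b'|\le(\mu_k+2)e^{-\mu_ks}$,
\[
\mathcal Q:=\int_0^{1/2}w\,(b'^2+\mu_k^2b^2)\,ds\le\mu_k+C(1+\sqrt{\mu_k}).
\]
Let $\{\varphi_j\}$ be an orthonormal eigenbasis on $\Sigma$. The test functions $b(s)\varphi(x)$, with $\varphi$ in the span of $\varphi_0,\dots,\varphi_k$, show that $\sigma_k\le\mathcal Q$.

For the lower bound, note that every $f\in H^1(0,\frac12)$ satisfies
\[
\mu_k^2f(0)^2=\Big(\int_0^{1/2}(f'\cdot\mu_kb+\mu_kf\cdot b')\,ds\Big)^2\le\mathcal Q\int_0^{1/2}w^{-1}(f'^2+\mu_k^2f^2)\,ds .
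\]
Let $u\in H^1(M)$ have trace orthogonal to $\varphi_0,\dots,\varphi_{k-1}$, and write $u=\sum_jf_j(s)\varphi_j$ on the collar. Then
\[
\int_M|\n u|^2\ge\sum_{j\ge k}\int_0^{1/2}w^{-1}(f_j'^2+\mu_k^2f_j^2)\,ds\ge\frac{\mu_k^2}{\mathcal Q}\int_\Sigma u^2 .
\]
Hence $\sigma_k\ge\mu_k^2/\mathcal Q\ge2\mu_k-\mathcal Q\ge\mu_k-C(1+\sqrt{\mu_k})$.
\end{proof}

\subsection{The sharp constant: proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
By the estimate just proved, there is $C(n)$ such that for $\sigma\ge C(n)$,
\[
N_\Sigma(\sigma-C\sqrt\sigma)\le N(\sigma)\le N_\Sigma(\sigma+C\sqrt\sigma).
\]
By Theorem \ref{bdry}, both outer terms equal $W_nA\sigma^m+O(A\sigma^{m-1/5})$. For smaller $\sigma$, monotonicity gives $N(\sigma)\le C(n,v)A$, which suffices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) is immediate. Part (3) holds because the multiplicity of $\sigma_k$ is the jump of $N$ at $\sigma_k$. For (2), the inequalities $N(\sigma_k)\le k<N(\sigma_k+0)$ give $|s_k^m-\sigma_k^m|\le C(1+\sigma_k)^{m-1/5}$. So if $\sigma_k$ is bounded by a constant, then so is $s_k$. If $\sigma_k$ exceeds a large constant, then $s_k\ge\sigma_k/2$ and
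\[
|s_k-\sigma_k|\le\sigma_k^{1-m}|s_k^m-\sigma_k^m|\le Cs_k^{4/5}.\qedhere
\]
\end{proof}

\subsection{An example: optimality in Theorem \ref{comp}}\label{sec:example}

Let $n\ge4$. Fix $\psi(\tau)=e^{-\tau}\zeta(\tau)$, where $\zeta$ is smooth and nonincreasing on $[0,\infty)$, $\zeta(0)=1$, and $\zeta=0$ on $[1,\infty)$. For small $r>0$, define functions of $s\in[0,1]$ by
\[
b(s)=\sqrt r\int_0^{s/r}\psi,\qquad h(s)=2\int_s^1b'^2,\qquad 2a(s)=\int_0^sh-b(s).
\]
Then $0\le h\le1$ and $-b''\ge b'/r\ge0$. For $s\ge r$, $h$ vanishes and $a,b$ are constant. Extend $a$ and $b$ to $[0,2]$ by reflection in $s=1$. Let $S^1=\R/2\pi\mathbb Z$ and $T=(S^1)^{n-4}$. For $\lambda\in\{1,\frac12\}$, consider
\[
M=[0,2]\times S^2\times S^1\times T,\qquad g=ds^2+r^2\big(e^{2a}g_{S^2}+\lambda^2e^{2b}d\vartheta^2+\tfrac14g_T\big).
\]
Here $\nir(\pd M)=1$ and $\Delta\rho=2a'+b'=h$, so $H=-h(0)\ge-1$. The Ricci tensor is diagonal and vanishes along $T$. For $s\le1$ and small $r$, its eigenvalues along $\pd_s$, $S^1$ and $S^2$ are
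\[
b'^2-\tfrac12(h-b')^2\ge-1,\qquad-b''-b'h\ge0,\qquad r^{-2}e^{-2a}-a''-a'h=r^{-2}+O(r^{-3/2})>0 .
\]
Thus (A1) and (A2) hold with $\delta=1$. Note also that $J=1+O(r)$ and $2a=-b+O(r)$.

Now separate variables. Functions of $s$ alone give two Steklov eigenvalues, both bounded. A nonconstant product of eigenfunctions of the three factors has Laplace eigenvalue $q(s)=\mu^2(1+O(\sqrt r))$ on the slice at $s$, where $\mu=\sqrt{q(0)}\ge1/r$. It gives two Steklov eigenvalues. They are the minima of $\int_0^1(f'^2+qf^2)J\,ds$ subject to $f(0)=1$, with and without the condition $f(1)=0$.

This quadratic form differs from $\int_0^1(f'^2+\mu^2f^2)\,ds$ by a relative error $O(\sqrt r)$. Completing the square shows that its minimum is within $O(r\mu)$ of its value at the unperturbed minimizer, which is $e^{-\mu s}+O(e^{-\mu})$. So both eigenvalues equal
\[
\mu+\int_0^1(q-\mu^2)e^{-2\mu s}\,ds+O(r\mu).
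\]
As $\pd M$ has two components, $\mu_2$ and $\sigma_2$ come from the lowest nonconstant mode. In the two cases below, $c>0$ is independent of $r$.
\begin{itemize}
\item If $\lambda=1$, this mode is $\cos\vartheta$. Then $\mu_2=1/r$ and $q-\mu_2^2=\mu_2^2(-2b+O(r))$, so $\sigma_2\le\mu_2-c\sqrt{\mu_2}$.
\item If $\lambda=\frac12$, it is a first spherical harmonic. Then $\mu_2=\sqrt2/r$ and $q-\mu_2^2=\mu_2^2(b+O(r))$, so $\sigma_2\ge\mu_2+c\sqrt{\mu_2}$.
\end{itemize}
Letting $r\to0$ completes the proof of Theorem \ref{comp}.\qed

\section{Upper bounds without extrinsic curvature}\label{sec:rough}

We combine a trace inequality along normal geodesics, as in \cite{CCH}, with the covering method of Gromov and Buser; see \cite{HKP}. The selection of cells over several scales is in the spirit of the piecewise approximation of Birman and Solomyak \cite{BS}. In this section constants depend only on $n$.

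\begin{proof}[Proof of Theorem \ref{rough}]
We use the following form of the min-max principle: if $\int_\Sigma u^2\le\sigma^{-1}\int_M|\n u|^2$ on a subspace of $H^1(M)$, then $N(\sigma)$ is at most its codimension.

For $0<r\le\frac18$, let $\mathcal P_r\subset\Sigma_r$ be a maximal $r/100$-separated set for the distance of $M$. For $p\in\mathcal P_r$ put $B_p=B(p,r/100)$. By (F1), the balls $8B_p$ have bounded overlap. Partition $\Sigma$ into Borel sets $S_p$ with $S_p\times\{r\}\subset B_p$, and define $u_r=\sum_pu_{B_p}\mathbf 1_{S_p}$ on $\Sigma$.

Let $x\in S_p$ and $r<s<1.01r$. Then $(x,s)\in2B_p$, and for smooth $u$,
\[
|u(x,0)-u_{B_p}|^2\le4r\int_0^{2r}|\n u|^2(x,s')\,ds'+2|u(x,s)-u_{B_p}|^2 .
\]
Average in $s$ and integrate in $x$. Using $J\ge c$, doubling and the Poincar\'e inequality, we obtain
\begin{equation}\label{trace}
\int_\Sigma|u-u_r|^2\le Cr\int_M|\n u|^2+\frac Cr\sum_p\int_{2B_p}|u-u_{B_p}|^2\le Cr\int_M|\n u|^2 .
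\end{equation}
This extends to $H^1(M)$ by density. Put $r_0=c_0/(1+\sigma)$, where $c_0=c_0(n)\le\frac18$ is small.

(1) By \eqref{trace}, the principle applies to the subspace $\{u_{r_0}=0\}$. Hence $N(\sigma)\le\#\mathcal P_{r_0}$. The balls $\frac12B_p$ are disjoint and lie in $\{\rho<2r_0\}$, which has volume at most $Cr_0A$ under (A2). By (A3) at the radius $r_0/200$, we get $\#\mathcal P_{r_0}\le Cv^{-1}Ar_0^{1-n}$.

(2) Let $r_j=1.01^jr_0$, and let $j_*$ be the last index with $r_{j_*}\le\frac18$. Suppose that $j<j_*$, $p\in\mathcal P_{r_{j+1}}$, $q\in\mathcal P_{r_j}$, and $S_p$ meets $S_q$. Then $B_q\subset4B_p$. So there are at most $C$ such $q$ for each $p$, and (A3) and the Poincar\'e inequality give
\begin{equation}\label{step}
|u_{B_p}-u_{B_q}|^2\le Cv^{-1}r_j^{2-n}\int_{8B_p}|\n u|^2 .
\end{equation}
Call $p\in\mathcal P_{r_{j+1}}$ \emph{heavy} if $\Vol(S_p)>v\,r_j^{n-2}r_0(r_0/r_j)^{1/2}$. Since $n\ge3$, the number of heavy points on all levels is at most
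\[
v^{-1}Ar_0^{1-n}\sum_{j\ge0}(r_0/r_j)^{n-5/2}\le Cv^{-1}Ar_0^{1-n}.
\]

For each heavy $p\in\mathcal P_{r_{j+1}}$, require $u_{r_{j+1}}=u_{r_j}$ on $S_p$. This is at most $C$ linear conditions for each $p$. Also require $u_{r_{j_*}}=0$, which is at most $Cv^{-1}\Vol\{\rho<1\}$ conditions. For such $u$, \eqref{step} gives
\[
\int_\Sigma|u_{r_{j+1}}-u_{r_j}|^2\le Cr_0(r_0/r_j)^{1/2}\int_M|\n u|^2,\qquad0\le j<j_* .
\]
Summing the square roots and using \eqref{trace} at $r_0$, we get $\int_\Sigma u^2\le Cr_0\int_M|\n u|^2$. The constant does not depend on $c_0$, so $Cr_0\le\sigma^{-1}$ for small $c_0$. Therefore
\[
N(\sigma)\le Cv^{-1}\big(A(1+\sigma)^{n-1}+\Vol\{\rho<1\}\big).
\]
Finally $A\le C\Vol\{\rho<1\}$, because $J\ge c$ on $\{\rho\le\frac12\}$. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHT} L. Ambrosio, S. Honda and D. Tewodrose, \emph{Short-time behavior of the heat kernel and Weyl's law on $RCD^*(K,N)$ spaces}, Ann. Global Anal. Geom. 53 (2018).

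\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967).

\bibitem{BMS} E. Bru\`e, A. Mondino and D. Semola, \emph{The metric measure boundary of spaces with Ricci curvature bounded below}, arXiv:2205.10609.

\bibitem{CCH} T. Chakradhar, B. Colbois and A. Hassannezhad, \emph{Lower bounds for the low Steklov eigenvalues}, arXiv:2605.30254.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981).

\bibitem{CPR} Y. Chitour, D. Prandi and L. Rizzi, \emph{Weyl's law for singular Riemannian manifolds}, arXiv:1903.05639.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, arXiv:2212.12528.

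\bibitem{CGH} B. Colbois, A. Girouard and A. Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, J. Funct. Anal. 278 (2020); arXiv:1810.00711.

\bibitem{Col} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).

\bibitem{CN} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).

\bibitem{DW} X. Dai and G. Wei, \emph{A comparison-estimate of Toponogov type for Ricci curvature}, Math. Ann. 303 (1995).

\bibitem{GKLP} A. Girouard, M. Karpukhin, M. Levitin and I. Polterovich, \emph{The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript}, arXiv:2102.06594.

\bibitem{HKP} A. Hassannezhad, G. Kokarev and I. Polterovich, \emph{Eigenvalue inequalities on Riemannian manifolds with a lower Ricci curvature bound}, arXiv:1510.07281.

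\bibitem{HW} F. He and L. Wang, \emph{Upper bound of the counting function of Steklov eigenvalues}, arXiv:2411.07566.

\bibitem{JL} R. Jiang and F. Lin, \emph{P\'olya's conjecture up to $\epsilon$-loss and quantitative estimates for the remainder of Weyl's law}, Comm. Pure Appl. Math. (2026), e70058.

\bibitem{KLP} M. Karpukhin, J. Lagac\'e and I. Polterovich, \emph{Weyl's law for the Steklov problem on surfaces with rough boundary}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{Kr} P. Kr\"oger, \emph{Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal. 106 (1992).

\bibitem{LY83} P. Li and S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. 88 (1983).

\bibitem{LY86} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{PS} L. Provenzano and J. Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, arXiv:1611.00929.

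\bibitem{Roz} G. Rozenblum, \emph{Weyl asymptotics for Poincar\'e--Steklov eigenvalues in a domain with Lipschitz boundary}, J. Spectr. Theory 13 (2023).

\bibitem{San} L. Sandgren, \emph{A vibration problem}, Medd. Lunds Univ. Mat. Sem. 13 (1955).

\bibitem{Xi} C. Xiong, \emph{Comparison of Steklov eigenvalues on a domain and Laplacian eigenvalues on its boundary in Riemannian manifolds}, arXiv:1704.02073.

\end{thebibliography}

\end{document}
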